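\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathrm E}\nolimits}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\negl}{\mathrm{negl}}

\title{Which Correlated Equilibria Can Be Implemented\\ Without Empty Threats?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl, Livne and Rosen showed that the mediator of a two-player correlated equilibrium can be replaced by a protocol in computational threat-free Nash equilibrium (CTFNE), provided that the equilibrium is a weakly Pareto optimal convex combination of Nash equilibria. They asked for a larger class.

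We first remove the Pareto hypothesis, keeping their definition and assuming only one-way functions. With security parameter $k$, any $\omega(\log k)$ number of rounds suffices, and $O(\log k)$ rounds do not.

Their definition cannot reach beyond the convex hull of Nash equilibria, since it requires a Nash equilibrium after every transcript. We extend it by waiving this requirement only where an abort cannot be recognized as a deviation. Assuming enhanced trapdoor permutations, we then show that a correlated equilibrium can be implemented \emph{if and only if} it gives each player at least his worst Nash payoff in expectation. No condition on individual recommendations and no strict inequality is needed.
\end{abstract}

\section{Introduction}

In a correlated equilibrium (CE), a trusted mediator draws a pair of actions and privately tells each player his own. Dodis, Halevi and Rabin~\cite{DHR} showed that two computationally bounded players can do the mediator's work themselves. Their protocol deters aborts by minmax punishments. These may also hurt the punisher, so the deterrent may be an empty threat.

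Gradwohl, Livne and Rosen~\cite{GLR} (henceforth GLR) introduced CTFNE to exclude such threats. Their main theorem~\cite[Theorem~7.1]{GLR} uses non-interactive commitments to implement a CE under two restrictions. The CE must be a convex combination of Nash equilibria (NE), and no other combination of the same NE may be strictly better for both players. We illustrate what each restriction leaves out.

\subsection{Dominated Lotteries}

\begin{example}[Product game]\label{ex:product}
Each player chooses a bit, and both receive the product of the bits. The only NE are $(0,0)$ and $(1,1)$. Let $\gamma$ be the fair lottery over them.
\end{example}

Suppose the players sample $\gamma$ by Blum's protocol~\cite{Blum}. The first player may commit using predictable coins, expecting the second to steer the result to $(1,1)$. The second player's plan to answer at random regardless is then an empty threat.

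\subsection{Bad Recommendations}

The second restriction is more serious, because a mediator is most useful when it beats every lottery over NE. Here is a variant of a game of Moulin and Vial~\cite{MV}.

\begin{example}[Cyclic game]\label{ex:cyclic}
Actions lie in $\mathbb Z_3$. A player who plays $a$ against $b$ gets $2$ if $a=b+1$, gets $1$ if $a=b-1$, and gets $0$ if $a=b$. He gets an additional $3$ if $b=0$. The unique NE is uniform and pays $2$. The uniform distribution on pairs of distinct actions is a CE that pays $5/2$.
\end{example}

A player who is told to play $0$ expects only $3/2$. If aborts are answered by the NE, he prefers to abort. Since somebody must send the last message, and that player already knows his action, this seems to rule out a credible protocol. We show that it does not.

\section{Our Results}

Throughout, $\Gamma$ is a finite two-player game with action sets $A_1,A_2$ and payoffs $u_1,u_2$. We write $u_i(\gamma)$ for expected payoff, $w_i$ for the least payoff of $P_i$ in an NE, and $P_j$ for the opponent of $P_i$. As in GLR, a distribution is \emph{samplable} if its probabilities are dyadic.

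\subsection{The Whole Convex Hull}

Our first two theorems use the definition of GLR unchanged.

\begin{theorem}\label{thm:hull}
Assume that one-way functions exist. Let $\gamma$ be any samplable convex combination of samplable NE, and let $n(k)=\omega(\log k)$ be polynomially bounded and efficiently computable. Then there is an extended game with $4+2n(k)$ rounds that has a CTFNE with outcome exactly $\gamma$.
\end{theorem}

Every CTFNE has its outcome in the convex hull of NE, so up to samplability this is the whole range. The number of rounds is also optimal.

\begin{theorem}\label{thm:rounds}
Assume that one-way functions exist. No CTFNE with $O(\log k)$ rounds implements the lottery of Example~\ref{ex:product}.
\end{theorem}

The protocol behind Theorem~\ref{thm:hull} is coin flipping followed by rounds in which a player can only confirm or abort. These rounds help because the slack $\eps$ in the recursive definition of a threat can double with each move. The theorem thus also shows that the definition is sensitive to padding. By Theorem~\ref{thm:rounds}, long protocols cannot be avoided.

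\subsection{Beyond the Convex Hull}

To go further one must allow transcripts after which no NE is prescribed. Our \emph{generalized CTFNE} (Definition~\ref{def:gen}) allows them, subject to one condition: a player who reaches such a transcript by aborting must leave his opponent with a view that could plausibly have come from honest play. When every transcript is assigned an NE, the notion is that of GLR.

\begin{theorem}\label{thm:main}
Let $\Gamma$ have rational payoffs, and let $\gamma$ be a CE with rational probabilities.
\begin{itemize}
\item[(i)] If enhanced trapdoor permutations exist and $u_i(\gamma)\ge w_i$ for $i=1,2$, then a generalized CTFNE implements $\gamma$.
\item[(ii)] If a generalized CTFNE implements $\gamma$, then $u_i(\gamma)\ge w_i$ for $i=1,2$.
\end{itemize}
\end{theorem}

In particular, every rational CE that both players weakly prefer to some NE can be implemented, including that of Example~\ref{ex:cyclic}. This theorem does not use the doubling of slack.

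The idea is to make an abort the \emph{normal} way to finish. The players take turns releasing tentative recommendations, and the player who learns that the current one is final has no legal message left. A premature stop looks like a normal one. It is unprofitable because it leaves the opponent with a decoy that is tilted against the player who stopped.

\subsection{Related Work}

Halpern, Pass and Seeman~\cite{HPS} implement convex combinations of NE without Pareto optimality, for a different notion called computational sequential equilibrium. Theorem~\ref{thm:rounds} shows that no constant-round protocol can do the same for CTFNE.

The work closest to Theorem~\ref{thm:main} is that of Hub\'a\v{c}ek, Nielsen and Rosen~\cite{HNR}. They single out the \emph{NE-punishable} CE, in which the comparison with $w_i$ holds conditioned on every recommendation. For these, the protocol of~\cite{DHR} can be run with Nash punishments. They show that such a condition is necessary for unrestricted cheap talk, under their own definition of an empty threat. Example~\ref{ex:cyclic} violates it for both players.

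There is no contradiction. Besides the difference in solution concepts, we work in the model of GLR, where an illegal message is just an abort and an abort ends the conversation. A player therefore cannot follow a bad recommendation with a proof of what he has learned. Hub\'a\v{c}ek and Park~\cite{HP} avoid the impossibility in another way, by using a third party. The expected-payoff condition, with strict inequalities, appears in work of Ben-Porath~\cite{BP} on pre-play procedures with physical devices.

We borrow several ideas. Punishment by the worst NE is used by GLR. A hidden random final round goes back to Halpern and Teague~\cite{HT}, and silence as the signal for that round to Kol and Naor~\cite{KN}. Decoy outputs are used by Gordon, Hazay, Katz and Lindell~\cite{GHKL}, and by Groce and Katz~\cite{GK}, who obtain computational NE under strict incentives. What we add in Section~\ref{sec:stop} is a choice of decoys, and a coupling at the first step, that make the response to a stop credible and need no strictness.

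\subsection{Future Work}

After its setup phase, the protocol of Theorem~\ref{thm:main} sends at most four messages in expectation. We do not know whether a constant number suffices in the worst case. Games with more than two players also remain open.

\section{Definitions}\label{sec:defs}

\subsection{Extended Games}

For each $k$, an \emph{extended game} has a talk phase of $N=N(k)$ rounds, with $N$ polynomially bounded. The players alternate, starting with $P_1$. A move is either a legal message of polynomial length or an abort, and an abort ends the talk. A finished transcript is a \emph{leaf}. After the talk the players play $\Gamma$.

Some leaves, recognizable in polynomial time, are \emph{closed}: each is assigned an NE of $\Gamma$. The other leaves are \emph{open}. Following GLR, we prune the play of $\Gamma$ at a closed leaf and award the payoffs of its NE. At an open leaf the players choose their actions. We write $U_i$ for expected payoff in the resulting game, and $\Delta\ge1$ for a bound on the difference between any two payoffs of a player.

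A \emph{protocol} is a pair $(M_1,M_2)$ of probabilistic polynomial-time (PPT) machines that play the assigned NE at closed leaves. It \emph{implements} $\gamma$ if its action pair is negligibly close to $\gamma$ in statistical distance. It is a \emph{computational NE} (CNE) if no PPT deviation gains more than a negligible amount. For Theorem~\ref{thm:main} we let a machine's final output be a rational mixed action, so that an NE such as that of Example~\ref{ex:cyclic} can be played exactly.

The \emph{strategy} of a machine, for a given $k$, lists the conditional distribution of its next move at every history that its own moves do not exclude. This is the strategic representation of GLR.

\subsection{Threats}

Fix $k$, a slack $\eps$, and a set $T=T_1\times T_2$ of allowed profiles. For $\sigma\in T$, let $\sigma(R)$ be the part of $\sigma$ that governs round $R$. We call $(\sigma(1),\dots,\sigma(R))$ a \emph{node} of depth $R$, and $\sigma$ a \emph{continuation} of that node. Note that a node is a sequence of round strategies, not of messages. The nodes form a tree. The \emph{mover} at a node of depth $R-1$ is the player of round $R$.

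A profile is \emph{stable} if no $P_i$ gains more than $\eps$ by switching to a strategy in $T_i$ that differs only in its actions at open leaves.

\begin{definition}[Threats]\label{def:threat}
The following notions are defined by downward induction on depth.
\begin{itemize}
\item A continuation $\sigma$ of a node of depth $R$ is a \emph{threat-free continuation} of it if $\sigma$ is stable and no node $(\sigma(1),\dots,\sigma(S))$ with $R<S\le N$ is threatened.
\item Let $v$ have mover $P_i$. A child $v'$ of $v$ is \emph{threatened} if $v$ has a child $v''$ such that $U_i(\pi'')>U_i(\pi')+\eps$ for all threat-free continuations $\pi''$ of $v''$ and $\pi'$ of $v'$.
\end{itemize}
A profile is an \emph{$\eps$-TFNE} if it is an $\eps$-NE within $T$ and a threat-free continuation of the root.
\end{definition}

Without open leaves stability is vacuous, and this restates Definitions~4.4 and~4.5 of~\cite{GLR}. We use it in the following form.
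\begin{itemize}
\item[$(*)$] A child $v'$ of $v$ is unthreatened if and only if, for every child $v''$, some threat-free continuations $\pi''$ of $v''$ and $\pi'$ of $v'$ satisfy $U_i(\pi'')\le U_i(\pi')+\eps$. In that case every threat-free continuation of $v'$ is also one of $v$.
\end{itemize}

\subsection{Computational TFNE}

A \emph{filter} for $P_i$ accepts or rejects each machine at each pair $(k,\eps)$. It is \emph{PPT-covering} if, for every positive polynomial $p$, each PPT machine is accepted at $(k,1/p(k))$ for all large $k$. The allowed set $T_i$ at $(k,\eps)$ consists of the strategies of the accepted PPT machines.

A \emph{fail-stop} deviation from $M_i$ is a PPT machine that runs $M_i$ faithfully during the talk, except that it may abort at any turn on the basis of its view.

\begin{definition}[Generalized CTFNE]\label{def:gen}
A protocol $(M_1,M_2)$ is a \emph{generalized CTFNE} if both of the following hold.
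\begin{enumerate}
\item \emph{Threat-freeness.} There are PPT-covering filters such that, whenever $M_1$ and $M_2$ are accepted at $(k,\eps)$, their strategies form an $\eps$-TFNE.
\item \emph{Concealment.} There is a constant $C$ such that for each $i$, each fail-stop deviation $M$ from $M_i$, and each PPT test $D$ on the view of $P_j$,
\[
\Pr_{M,M_j}[\text{the leaf is open and }D=1]\le C\Pr_{M_i,M_j}[D=1]+\negl(k).
\]
\end{enumerate}
If all leaves are closed, the protocol is a \emph{CTFNE}, as in~\cite[Section~7.2]{GLR}.
\end{definition}

Threat-freeness implies CNE, by taking $\eps=1/p(k)$. On its own it would be too permissive with open leaves, since a continuation may select any equilibrium there. Concealment supplies the missing credibility. For instance, it forbids a non-Nash minmax response to an abort that honest play never produces.

To see its effect, suppose that $P_j$ believes he faces a given fail-stop deviation with probability $\eta$, and $M_i$ otherwise. Let $D$ accept with probability $q$ under this belief. By CNE and concealment, any efficient change of his action at the open leaves where $D$ accepts gains at most $C\Delta q\eta/(1-\eta)+\negl(k)$. So his prescribed action is optimal up to $O(\eta)$, conditioned on any efficiently recognizable event of noticeable probability.

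\subsection{Nash Penalties}

Both of our protocols are threat-free for the same reason.

\begin{definition}[Nash penalties]
Let $\hs^1,\hs^2$ be NE. Suppose that some aborts are designated as \emph{defaults}, and that a default by $P_i$ is a closed leaf assigned $\hs^i$. A protocol has \emph{Nash penalties} if, for each $i$,
\[
u_i(\hs^i)\le u_i(\hs^j),\qquad u_i(\hs^i)\le U_i(M_1,M_2)+\negl(k),
\]
and $M_i$ defaults with negligible probability against every PPT opponent.
\end{definition}

In a \emph{confirmation round} the only legal message is ``confirm,'' the protocol sends it, and an abort is a default.

\begin{theorem}\label{thm:general}
Consider an $m$-round protocol that is a CNE and has Nash penalties.
\begin{itemize}
\item[(a)] If all leaves other than defaults are open, the protocol satisfies threat-freeness.
\item[(b)] Suppose instead that every leaf other than a default has length $m$ and is assigned an NE paying each $P_i$ at least $u_i(\hs^i)$. Insert $2n$ confirmation rounds before these NE are played, with $n$ as in Theorem~\ref{thm:hull}. The resulting protocol is a CTFNE.
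\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:general} and does not depend on the intervening sections.

\section{The Stopping Game}\label{sec:stop}

We first analyze the core of Theorem~\ref{thm:main} with a trusted dealer and unbounded players. Let $\gamma$ be a CE with marginals $\gamma_1,\gamma_2$ and $u_i(\gamma)\ge w_i$. Let $\hs^i$ be an NE that pays $P_i$ exactly $w_i$. For an action pair $z$, let $z[i]$ be the action of $P_i$.

For $x$ in the support of $\gamma_i$, put $c_i(x)=\E_\gamma[u_i(z)\mid z[i]=x]$. Let $x_i^*$ minimize $c_i$, and put $\mu_i=c_i(x_i^*)\le u_i(\gamma)$. The \emph{decoy distribution} against $P_i$ is
\[
\zeta^i=\tfrac12\gamma+\tfrac12\gamma(\,\cdot\mid z[i]=x_i^*).
\]
It has three properties.
\begin{itemize}
\item[(D1)] $\zeta^i\ge\gamma/2$, and $\zeta^i$ has the same support as $\gamma$.
\item[(D2)] $\zeta^i(z)$ equals $\gamma(z)$ times a function of $z[i]$.
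\item[(D3)] $u_i(\zeta^i)=(u_i(\gamma)+\mu_i)/2$.
\end{itemize}
Let $\lambda$ be half the least positive value of $\gamma$.

The game has steps $t=0,1,2,\dots$. The \emph{speaker} at step $t$ is player $p(t)$, where $p(t)=2$ for even $t$ and $p(t)=1$ for odd $t$. The other player is the \emph{listener}. The dealer secretly does the following.
\begin{enumerate}
\item He draws $L\in\{2,3,\dots\}$ with $\Pr[L=t\mid L\ge t]=1/3$.
\item Given $L$, he draws independent pairs $z_t\sim\zeta^{p(t)}$ for $1\le t<L$, and $z_L\sim\gamma$.
\item If $L=2$ and $z_1=z_2$, he sets $\tau=1$ with probability $\lambda/\zeta^1(z_1)$, which is at most $1$ by (D1). In all other cases he sets $\tau=L$.
\end{enumerate}
The last rule makes stopping at step $1$ possible without changing the outcome, since always $z_\tau=z_L$. We have
\begin{align}
\Pr[\tau=1,\ z_1=z]&=\tfrac13\lambda\gamma(z),\label{eq:one}\\
\Pr[\tau=2,\ z_1=z',\ z_2=z]&=\tfrac13\gamma(z)\bigl(\zeta^1(z')-\lambda\one[z'=z]\bigr).\label{eq:two}
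\end{align}
The listener's coordinate of $z_t$ is his \emph{tentative action} $b_t$.

Before step $0$, $P_1$ may quit, and then $\hs^1$ is played. At a step $t<\tau$ the speaker privately learns $(\mathsf{go},b_{t+1})$, and may continue or stop. At step $\tau$ he learns $(\mathsf{stop},z_\tau[p(\tau)])$ and must stop. A stop at step $0$ leads to $\hs^2$. After a later stop the players choose their actions freely.

An honest player continues whenever he can, and finally plays the last action he has learned. Honest play therefore yields $z_\tau\sim\gamma$.

\begin{lemma}\label{lem:ne}
No strategy of $P_i$ earns more than $u_i(\gamma)$ against an honest opponent.
\end{lemma}

\begin{proof}
Quitting earns $w_1\le u_1(\gamma)$, so fix a deterministic strategy that does not quit. Let $S\le\tau$ be the step at which play stops. If $S\ge1$, the opponent plays $z_S[j]$.

\paragraph{The final action.}
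When $S\ge1$, reveal $z_S[i]$ to $P_i$ after the stop. This can only help him. We claim that, given everything he then knows, $z_S[j]$ has the conditional distribution that $\gamma$ gives it given $z_S[i]$. His stopping decisions are functions of what he has learned, so it suffices to check this for each fixed step $t$ in two cases.

\emph{Case 1: $\tau=t$.} He knows $z_t[i]$ and his earlier tentative actions. For $t\ge3$, the pair $z_t\sim\gamma$ is independent of the earlier pairs. For $t=1$, use~\eqref{eq:one}. For $t=2$ and $i=1$ there is no earlier tentative action, and summing~\eqref{eq:two} over $z'$ gives $(1-\lambda)\gamma(z)/3$. For $t=2$ and $i=2$, summing~\eqref{eq:two} over those $z'$ with $z'[2]=b_1$ gives $\gamma(z)$ times a function of $(b_1,z[2])$.

\emph{Case 2: $\tau>t$ and $i=p(t)$.} He also knows $b_{t+1}$. For $t\ge2$, the event $\tau>t$ is the event $L>t$. Given it, $z_t\sim\zeta^i$ is independent of the other pairs, and (D2) applies. For $t=1$,
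\[
\Pr[\tau>1,\ z_1=z,\ b_2=x]=\zeta^1(z)\Pr[b_2=x]-\tfrac13\lambda\gamma(z)\one[z[1]=x],
\]
which by (D2) is $\gamma(z)$ times a function of $(z[1],x)$.

This proves the claim. Since $\gamma$ is a CE, $z_S[i]$ is a best response. His payoff is thus at most
\begin{equation}\label{eq:bound}
\E\bigl[u_i(z_S)\one[S\ge1]\bigr]+w_i\Pr[S=0],
\end{equation}
where $S=0$ is possible only for $i=2$.

\paragraph{The decision to stop.}
We compare~\eqref{eq:bound} with $\E[u_i(z_L)]=u_i(\gamma)$. The event $S=\tau$ contributes equally to both. A premature stop at step $t$ is an event $\{\tau>t,\ g\in E_t\}$, where $g$ lists the tentative actions of $P_i$ up to $b_{t+1}$, and $E_t$ is determined by his strategy.

For $t=0$, the list $g=(b_1)$ is independent of $z_L$, because $L\ge2$. Stopping replaces a conditional mean of $u_2(\gamma)$ by $w_2$, which is no gain.

For $t\ge1$ we must show that
\begin{equation}\label{eq:gain}
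\E\bigl[(u_i(z_t)-u_i(z_L))\,\one[\tau>t,\ g\in E_t]\bigr]\le0.
\end{equation}
We may replace $\tau>t$ by $L>t$. Indeed, the events differ only when $t=\tau=1$, and there $z_1=z_L$. Now condition on $L>t$ and on $g$, with $b_{t+1}=x$. By (D3), the mean of $u_i(z_t)$ is $(u_i(\gamma)+\mu_i)/2$. By (D1), the conditional probability $\rho$ of $L=t+1$ satisfies
\[
\rho\le\frac{\frac13\gamma_i(x)}{\frac13\gamma_i(x)+\frac23\cdot\frac12\gamma_i(x)}=\frac12 .
\]
Hence the mean of $u_i(z_L)$ is
\[
\rho\,c_i(x)+(1-\rho)u_i(\gamma)\ \ge\ \rho\mu_i+(1-\rho)u_i(\gamma)\ \ge\ \tfrac12(u_i(\gamma)+\mu_i).
\]
This proves~\eqref{eq:gain}. Summing over $t$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:ratio}
For every $t\ge1$ and every value $g$ of the tentative actions $(b_t,b_{t-2},\dots)$ of the listener at step $t$,
\[
\Pr[\tau\ge t,\ g]\le 2\lambda^{-2}\Pr[\tau=t,\ g].
\]
\end{lemma}

\begin{proof}
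Let $P_j$ be the listener. By (D1) we may assume $\gamma_j(b_t)\ge2\lambda$. For $t\le2$ the list is just $(b_t)$. Since $1-\lambda\ge\lambda$, equations~\eqref{eq:one} and~\eqref{eq:two} give $\Pr[\tau=t,\ g]\ge\lambda\gamma_j(b_t)/3\ge2\lambda^2/3$. For $t\ge3$, let $g^-$ be the list without $b_t$. Then
\[
\Pr[\tau=t,\ g]=\tfrac13\gamma_j(b_t)\Pr[\tau\ge t,\ g^-]\ge\tfrac23\lambda\Pr[\tau\ge t,\ g].\qedhere
\]
\end{proof}

So whatever his opponent does, an honest player is either told to play an NE or is in a situation that has positive probability under honest play. In the latter case his prescribed move is exactly optimal under Bayes' rule, by Lemma~\ref{lem:ne}. The stopping game is thus sequentially rational in the classical sense, with no appeal to off-path beliefs.

\section{Removing the Mediator}

The cryptographic tools used below are stated in Appendix~\ref{app}.

\subsection{Convex Combinations of Nash Equilibria}

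\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Write $\gamma$ as the uniform mixture of NE $\nu_s$, for $s\in\{0,1\}^\ell$, allowing repetitions. In this proof, let $\hs^i$ be the worst of these for $P_i$. We use the protocol of GLR with Naor's commitments.
\begin{itemize}
\item \textsf{Round 1:} $P_1$ sends the receiver's random string.
\item \textsf{Round 2:} $P_2$ commits to the bits of a uniform $r\in\{0,1\}^\ell$.
\item \textsf{Round 3:} $P_1$ sends a uniform $r'\in\{0,1\}^\ell$.
\item \textsf{Round 4:} $P_2$ opens the commitments, and the assigned NE is $\nu_{r\oplus r'}$.
\end{itemize}
In the first three rounds every string of the right length is legal. In the fourth, only valid openings are. Every abort is a default. The outcome is exactly $\gamma$ and an honest player never aborts, so the protocol has Nash penalties.

It is also a CNE. A deviating $P_1$ loses nothing by sending zeros instead of aborting. By hiding, $r\oplus r'$ is then negligibly close to uniform. For a deviating $P_2$, except with negligible probability at most one string $r$ can be opened, and it is fixed before $r'$ is drawn. Opening it earns $u_2(\gamma)$ on average, and an abort never earns more than any $\nu_s$. Now apply Theorem~\ref{thm:general}(b).
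\end{proof}

\subsection{General Correlated Equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\hs^i$ be as in Section~\ref{sec:stop}. It can be chosen rational, because the NE form a finite union of products of rational polytopes and payoffs are bilinear.

Define a PPT algorithm $f(1^k)$ as follows. It runs the dealer, substituting a fixed result with $\tau=1$ if $L>k$. This truncation, and sampling with binary coins, cause a negligible statistical error, which we absorb below. It generates signature keys $(sk,vk)$ and forms \emph{records} $R_0,\dots,R_k$, padded to a fixed length:
\[
R_t=\begin{cases}
(\mathsf{go},\ b_{t+1},\ \mathsf{Sign}_{sk}(0,t))&t<\tau,\\
(\mathsf{stop},\ z_\tau[p(\tau)])&t=\tau,\\
\text{empty}&t>\tau.
\end{cases}
\]
It also draws uniform pads $K_1,\dots,K_k$ of that length. The public output is $vk$, and $P_2$ receives $R_0$. For $1\le t\le k$, player $p(t)$ receives $R_t\oplus K_t$, and his opponent receives $K_t$ and $\mathsf{Sign}_{sk}(1,t,K_t)$.

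The protocol has three phases.
\begin{itemize}
\item \textsf{Setup:} The players compute $f$ using Theorem~\ref{thm:2pc}.
\item \textsf{Release:} At step $t=0,\dots,k-1$, a legal message of player $p(t)$ consists of a string $K$ and valid signatures on $(0,t)$ and $(1,t+1,K)$. At step $k$ no message is legal. The speaker reads $R_t$, decrypting it with the pad just received if $t\ge1$. If it gives him a legal message containing $K_{t+1}$, he sends that message. Otherwise he aborts.
\item \textsf{Play:} Aborts in the setup or at step $0$ are defaults. All other leaves are open. There, each player plays the action in the last record he has read, or a fixed action if that record contains none.
\end{itemize}
Honest play implements $\gamma$. By (S1) and (S3) of Theorem~\ref{thm:2pc}, an honest player defaults with negligible probability against any PPT opponent. For step $0$ this uses the fact that $R_0$ is always a $\mathsf{go}$ record. So the protocol has Nash penalties.

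We will use the following \emph{simulation} twice. Suppose that $f$ is evaluated by a trusted party, and that every release message sent is the prescribed one up to its signatures. Then a player's output and the messages he receives can be generated online from what he learns in the stopping game. Generate the keys, and choose his ciphertexts and the pads he holds uniformly. When he is due to learn a record $R_t$, form it, define $K_t$ as its exclusive-or with his ciphertext, and produce the signatures. The distribution is exactly right, since each unread record is masked by a uniform pad that he has not seen.

\begin{claim}
The protocol is a CNE.
\end{claim}

\begin{proof}
Fix a PPT deviation of $P_i$. His payoff can be sampled efficiently from his state and the honest output at the end of the setup. By (S1), it changes negligibly if the setup is replaced by a trusted evaluation of $f$, which he may abort after seeing his output.

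No signature on $(0,\tau)$ is ever produced, nor one on $(1,t,K)$ with $K\ne K_t$. So except with negligible probability he neither continues at step $\tau$ nor delivers a wrong pad. Treat these events as aborts. The simulation now turns him into a strategy for the stopping game. An abort in the setup becomes quitting if $i=1$, and a stop at step $0$ if $i=2$. By Lemma~\ref{lem:ne} he earns at most $u_i(\gamma)+\negl(k)$.
\end{proof}

\begin{claim}
The protocol satisfies concealment.
\end{claim}

\begin{proof}
Fix $i$ and a test $D$, and consider an honest execution. For $1\le t\le\tau$ with $p(t)=i$, let $V_t$ be the view of $P_j$ before step $t$, followed by an abort of $P_i$. Summing over $1\le t\le k$ with $p(t)=i$, put
\[
\alpha=\sum_t\Pr[\tau\ge t,\ D(V_t)=1],\qquad
\beta=\sum_t\Pr[\tau=t,\ D(V_t)=1].
\]
Let $q$ be the probability that $D$ accepts the honest final view, so that $\beta\le q$. A fail-stop deviation that reaches an open leaf produces either some $V_t$ or the honest final view. The probability to be bounded is therefore at most $\alpha+q$.

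By (S2), $\alpha$ and $\beta$ change negligibly if the outputs come from $f$ and the setup view of $P_j$ is simulated from his output. (A single distinguisher handles each sum by choosing $t$ at random.) After this change, our simulation shows that given $\tau\ge t$ and the tentative actions $(b_t,b_{t-2},\dots)$, the view $V_t$ is independent of $\tau$. Lemma~\ref{lem:ratio} gives $\alpha\le2\lambda^{-2}\beta+\negl(k)$. So $C=1+2\lambda^{-2}$ suffices.
\end{proof}

Threat-freeness follows from Theorem~\ref{thm:general}(a).
\end{proof}

\section{Matching Impossibility Results}

\subsection{The Payoff Condition}

The natural argument is that a player can abort at once. The work lies in showing that this secures $w_i$ even if the resulting leaf is open.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $i$. Let $h$ be the empty history if $i=1$, and the first move of $M_1$ if $i=2$. Let $\bar h$ be the leaf reached if $P_i$ aborts after $h$, or $h$ itself if it is already a leaf. Let $O$ be the event that $\bar h$ is open, and let $a$ be the action that $M_j$ would play at $\bar h$. Define $y\in[0,1]^{A_i}$ by
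\[
y(b)=\Pr[M_i\text{, given }h\text{, reaches }\bar h\text{ and plays }b],\qquad |y|=\sum_b y(b).
\]
The triple $(\one_O,a,y)$ depends only on the randomness of $P_j$ and lies in a fixed compact set. Pass to a subsequence of values of $k$ along which its distribution converges weakly. Expectations below refer to the limit.

Given $h$, either player can estimate $y$ to within $1/k$, with overwhelming probability, by running $M_i$ repeatedly. So he can toss a coin with bias $\phi(y)+o(1)$, for any fixed rational polynomial $\phi$ that maps the cube into $[0,1]$. By uniform approximation, the three inequalities below then hold for all continuous $\phi\ge0$.

First apply concealment to the deviation that aborts at once, with the test that accepts if the leaf is $\bar h$, it is open, and the coin shows heads. This gives
\[
\E[\one_O\,\phi(y)]\le C\,\E[\one_O\,\phi(y)\,|y|].
\]
Hence $|y|\ge1/C$ almost surely on $O$. There, put $\bar y=y/|y|$.

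Next, let $P_j$ replace an action $a_0$ by $a_1$ when the leaf is an open $\bar h$ and the coin shows heads. Writing each player's own action first, CNE gives
\[
\E\bigl[\one_O\,\phi(y)\,\one[a=a_0]\,|y|\,(u_j(a_1,\bar y)-u_j(a_0,\bar y))\bigr]\le0 .
\]
So $a$ is almost surely a best response to $\bar y$ on $O$.

Finally, let $P_i$ replace $b_0$ by $b_1$ in the same circumstances. Then
\[
\E\bigl[\one_O\,\phi(y)\,y(b_0)\,(u_i(b_1,a)-u_i(b_0,a))\bigr]\le0 .
\]
So $\bar y$ is almost surely a best response to $x_y$, the conditional distribution of $a$ given $O$ and $y$.

Thus $(\bar y,x_y)$ is almost surely an NE on $O$, and pays $P_i$ at least $w_i$. Let $P_i$ abort at once and, at an open leaf, play his normalized estimate of $y$ (or any action if the estimate is zero). Normalization is continuous where $|y|>0$, so open leaves contribute $\E[\one_O\,u_i(\bar y,x_y)]\ge w_i\Pr[O]$ in the limit. Closed leaves pay at least $w_i$ as well. By CNE, $u_i(\gamma)\ge w_i$.
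\end{proof}

\subsection{The Number of Rounds}

\begin{lemma}\label{lem:common}
Suppose that all leaves are closed and $U_1=U_2=U$. Let $H(v)$ be the supremum of $U$ over the continuations of $v$. If $v$ has depth $N-r$, then every threat-free continuation $\pi$ of $v$ has $U(\pi)\ge H(v)-(2^r-1)\eps$.
\end{lemma}

\begin{proof}
For $r=0$ there is only one continuation. For $r\ge1$ put $d=(2^{r-1}-1)\eps$, and let $\pi$ pass through the child $v'$. For any child $v''$, take $\pi''$ and $\pi'$ as in $(*)$. By induction,
\[
H(v'')-d\le U(\pi'')\le U(\pi')+\eps\le H(v')+\eps\le U(\pi)+d+\eps .
\]
Take the supremum over $v''$, and note that $2d+\eps=(2^r-1)\eps$.
\end{proof}

It remains to find two uniform machines that reach a good leaf without shared randomness.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Suppose that $(M_1,M_2)$ is such a CTFNE. Use a pseudorandom generator to expand a $k$-bit seed into coins for both machines. Let $Q$ be the set of seeds on which they play $(1,1)$. Both NE are pure, so these seeds lead to leaves assigned $(1,1)$. The set $Q$ is decidable in polynomial time, and for large $k$ it contains at least a third of the $k$-bit strings. Add to $Q$ all strings of the finitely many other lengths, and all strings of length at most $2$.

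Let $\mathsf A$ be the algorithm that Theorem~\ref{thm:pd} provides for $Q$. Let $M_i'$ run $\mathsf A(1^k)$, expand the result, and run $M_i$ on its share of the coins. If $\mathsf A$ returns no seed, $M_i'$ uses the zero seed. For infinitely many $k$, both machines obtain the same seed in $Q$ with probability at least $1-2^{1-k}$. For these $k$ we have $U(M_1',M_2')\ge1-2^{1-k}$.

Since $N=O(\log k)$, some polynomial $p$ satisfies $p(k)\ge4\cdot2^{N}$. Any PPT-covering filters accept all four machines at $(k,1/p(k))$ for large $k$. Lemma~\ref{lem:common}, applied to the root, gives $U(M_1,M_2)\ge3/4-2^{1-k}$ infinitely often. But $U(M_1,M_2)$ tends to $1/2$.
\end{proof}

\section{Proof of the General Theorem}\label{sec:general}

We prove both parts of Theorem~\ref{thm:general} together. The plan is to show that every deviation of $P_i$ has a threat-free continuation that leads to $\hs^i$.

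\paragraph{The filters.}
We associate \emph{variants} with each machine $M$ for $P_i$. In part (a) they are $M$ itself and, for $\ell=1,2$, the machine that talks like $M$ and plays its part of $\hs^\ell$ at every open leaf. In part (b) the only variant follows $M$ for $m$ rounds and then always confirms.

Choose a positive negligible function $\eps_0$ with $u_i(\hs^i)\le U_i(M_1,M_2)+\eps_0/2$ for both $i$. In part (b), require also that $(2^{n-1}-1)\eps_0/2\ge\Delta$. This is possible because $n=\omega(\log k)$; at the finitely many $k$ with $n<2$ we reject all machines. The filter for $P_i$ accepts $M$ at $(k,\eps)$ if:
\begin{itemize}
\item $\eps\ge\eps_0(k)$;
\item no variant of $M$ earns more than $U_i(M_1,M_2)+\eps$ against $M_j$; and
\item $M_j$ defaults against $M$ with probability at most $\eps/(2\Delta)$.
\end{itemize}
These filters are PPT-covering, by CNE and Nash penalties.

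Fix $(k,\eps)$ at which $M_1$ and $M_2$ are accepted, and let $\sigma$ be their profile. It is an $\eps$-NE within $T$. In part (a) this is immediate. In part (b), confirming is at least as good as aborting against an opponent who confirms, so a machine earns no more than its variant.

The allowed sets have a closure property. In part (a), a strategy remains allowed if its actions at open leaves are replaced by its part of $\hs^1$ or of $\hs^2$. In part (b), it remains allowed under any efficient change in the confirmation rounds. In particular, it may abort in a given such round with any dyadic probability.

\begin{lemma}\label{lem:revert}
For each $i$, every node $v$ of depth $m$ has a threat-free continuation $s_i(v)$ in which every play with no default in the first $m$ rounds ends in $\hs^i$. Moreover, $\sigma$ is a threat-free continuation of its own node of depth $m$.
\end{lemma}

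\begin{proof}
In part (a) we have $m=N$, and threat-free means stable. Playing $\hs^i$ at all open leaves is allowed and stable. The $\eps$-NE $\sigma$ is stable too.

For part (b), consider nodes of depth at least $m$. First, ``both players confirm from now on'' is a threat-free continuation of every such node. This follows by downward induction from $(*)$: under these continuations, the child that confirms is at least as good for the mover as any other. In particular, that child is unthreatened, and the statement about $\sigma$ holds.

Fix $i$. Let $B(v)$ be the payoff of $P_i$ if both players confirm from $v$ on. Let $W(v)\le B(v)$ be his payoff if all plays still in progress at $v$ end in $\hs^i$. A move of $P_i$ preserves $W$ and does not increase $B$. A confirmation by $P_j$ preserves both. Put $d_t=(2^t-1)\eps/2$. We prove the following for nodes $v$ at which $P_i$ has $t$ moves left.
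\begin{itemize}
\item[(I)] If $P_i$ is the mover at $v$, every child $v'$ with $B(v)-B(v')\le d_{t-1}+\eps$ is unthreatened.
\item[(II)] Some threat-free continuation of $v$ pays $P_i$ at most $\max\{W(v),\,B(v)-d_t\}$.
\end{itemize}
We again use downward induction. If $t=0$, confirming proves (II). If $P_j$ is the mover, pass to the child that confirms. So let $P_i$ be the mover.

By (II) for the children, each child has a threat-free continuation that pays him at most $\max\{W(v),B(v)-d_{t-1}\}$. For $v'$ as in (I) this is at most $B(v')+\eps$. Since a threat-free continuation of $v'$ attains $B(v')$, statement (I) follows from $(*)$.

For (II), let $G=B(v)-W(v)$. If $G\le d_{t-1}+\eps$, put $\theta=1$. Otherwise choose a dyadic $\theta$ with
\[
d_{t-1}+\eps/2\le\theta G\le d_{t-1}+\eps .
\]
Let $v'$ be the child in which $P_i$ aborts with probability $\theta$ at every history. Then $B(v')=B(v)-\theta G$, so $v'$ is unthreatened by (I). By induction it has a threat-free continuation that pays at most $\max\{W(v),B(v)-\theta G-d_{t-1}\}$. In the first case this equals $W(v)$. In the second, $\theta G+d_{t-1}\ge2d_{t-1}+\eps/2=d_t$. This proves (II).

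Now let $v$ have depth $m$. Let $P_j$ always confirm, and let $P_i$ abort with certainty at his first opportunity. The abort lowers $B$ by at most $\Delta\le d_{n-1}$, so it is unthreatened by (I). This is the required $s_i(v)$.
\end{proof}

\paragraph{Extending to earlier rounds.}
Fix $i$. Call a node \emph{$j$-honest} if all round strategies of $P_j$ in it are those of $\sigma$. We define $s_i(v)$ for nodes of depth less than $m$ by downward induction, setting $s_i(v)=s_i(v')$ for a suitable child $v'$. Every $s_i(v)$ therefore ends in $\hs^j$ when $P_j$ defaults in the first $m$ rounds, and in $\hs^i$ otherwise. Since $u_j(\hs^j)\le u_j(\hs^i)$, we always have
\begin{equation}\label{eq:cap}
U_j(s_i(v))\le u_j(\hs^i).
\end{equation}

\emph{Case 1: $v$ is $j$-honest and its mover is $P_j$.} Choose the child $v'$ that follows $\sigma$, which exists because $T$ is a product. By induction, $P_j$ follows $\sigma$ in all of the first $m$ rounds of $s_i(v')$. The filter for $P_i$ then ensures that $P_j$ defaults with probability at most $\eps/(2\Delta)$. Hence $U_j(s_i(v'))\ge u_j(\hs^i)-\eps/2$. By~\eqref{eq:cap} and $(*)$, the child $v'$ is unthreatened.

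\emph{Case 2: any other node.} Choose a child $v'$ for which the mover's payoff under $s_i(v')$ is within $\eps$ of its supremum over all children. By $(*)$, it is unthreatened.

In both cases $s_i(v)$ is a threat-free continuation of $v$. If $v$ is $j$-honest, the same bound on the defaults of $P_j$ gives
\begin{equation}\label{eq:final}
U_i(s_i(v))\le u_i(\hs^i)+\eps/2\le U_i(\sigma)+\eps .
\end{equation}

\paragraph{The prescribed profile.}
Let $v_R=(\sigma(1),\dots,\sigma(R))$. By Lemma~\ref{lem:revert}, $\sigma$ is a threat-free continuation of $v_m$. Suppose it is one of $v_R$, where $1\le R\le m$, and let $P_i$ be the player of round $R$. Every child $v''$ of $v_{R-1}$ is $j$-honest. By~\eqref{eq:final}, the profiles $\pi''=s_i(v'')$ and $\pi'=\sigma$ satisfy $(*)$. So $\sigma$ is a threat-free continuation of $v_{R-1}$. By induction it is one of the root, and hence it is an $\eps$-TFNE. This proves Theorem~\ref{thm:general}.\qed

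\appendix
\section{Cryptographic Tools}\label{app}

One-way functions imply the following three primitives.
\begin{itemize}
\item Pseudorandom generators with any polynomial stretch~\cite{HILL}.
\item Bit commitments in which the receiver sends a random string and the sender answers with one message~\cite{Naor}. They are hiding against every PPT receiver. Except with negligible probability over an honest receiver's string, no commitment can be opened in two ways.
\item Stateless signature schemes that are existentially unforgeable under chosen-message attack~\cite{Rom},~\cite[Chapter~6]{Gol}.
\end{itemize}
For Theorem~\ref{thm:main}(i), hardness is assumed against non-uniform adversaries, as in~\cite{Gol}.

\begin{theorem}[{\cite{GMW}; see \cite[Section~7.4]{Gol}}]\label{thm:2pc}
Assume that enhanced trapdoor permutations exist, and let $f(1^k)=(o_0,o_1,o_2)$ be a PPT algorithm. There is a polynomial-time two-party protocol with alternating messages that gives $P_i$ the output $(o_0,o_i)$ and has the following properties.
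\begin{itemize}
\item[(S1)] For every PPT deviating party there is a PPT simulator that receives that party's output of $f$ and decides whether the honest party gets its own output or $\bot$. The pair consisting of the deviator's final state and the honest output is computationally indistinguishable in the real and simulated executions.
\item[(S2)] In an honest execution, each party's view can be efficiently simulated from its output. The real and simulated views are computationally indistinguishable even jointly with both outputs.
\item[(S3)] Legality of a message is a polynomial-time predicate of the transcript. An honest party sends only legal messages, and outputs $\bot$ exactly when the other aborts. The value $o_0$ can be read from a completed transcript.
\end{itemize}
\end{theorem}

Properties (S1) and (S2) are security with abort and semi-honest security. Property (S3) holds for the standard compiler when its zero-knowledge proofs are public-coin and perfectly complete, since every check is then made on the transcript. To make $o_0$ public, let the underlying semi-honest protocol send it as its last message.

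\begin{theorem}[{\cite[Theorem~1.1]{CLORS}}]\label{thm:pd}
Let $Q\subseteq\{0,1\}^*$ be decidable in polynomial time. Suppose that for some constant $c\ge1$ we have $|Q\cap\{0,1\}^k|\ge2^k/k^c$ for all $k\ge1$. Then there are a PPT algorithm $\mathsf A$ and strings $x_k\in Q\cap\{0,1\}^k$ such that $\Pr[\mathsf A(1^k)=x_k]\ge1-2^{-k}$ for infinitely many $k$.
\end{theorem}

\end{document}
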